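# Optimal Overfitting Bias of a Test Set under Adaptive Accuracy Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much a test score can be inflated by $k$ adaptive accuracy queries has been known only up to logarithmic factors, even for two classes. We determine it up to a factor $1+o(1)$. The test set has $n$ examples with hidden labels from $m$ classes, and each query returns the number of labels that a submitted prediction gets right.

We show that the largest expected gain in accuracy over random guessing is asymptotic to
$$\frac{\sqrt{m-1}}{m}\sqrt{\frac kn\cdot\frac{\ln(n/m)}{\ln(n/(mk))}}$$
whenever $k\to\infty$ and $k$ is smaller than $n/m$ by more than every power of $\ln n$. In particular, neither the known upper bound nor the known attacks have the correct order throughout this range. The converse combines the innovation argument of Kim for Gaussian feedback capacity with a Fisher information inequality that survives adaptivity. The matching attack runs in polynomial time and uses the answers as feedback to conduct a sequential test on every label at once. For a fixed number of classes we also obtain the order of the bias for every $k$.

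## 1 Introduction and Summary

Consider a test set with hidden labels $x=(x_1,\ldots,x_n)\in[m]^n$, $m\ge2$. An analyst submits predictions $q_1,\ldots,q_k\in[m]^n$ one at a time, and after each is told
$$Y_t=\#\{j:q_{tj}=x_j\}.$$
Each prediction may depend on the earlier answers and on private randomness. At the end the analyst outputs $w\in[m]^n$. The *optimal overfitting bias* is
$$\gamma^*(n,m,k)=\sup_{\text{strategies}}\ \min_x\ E\,\frac{\#\{j:w_j=x_j\}}{n}-\frac1m .$$
The analyst can permute the labels independently at random at each position. The minimum over $x$ can therefore be replaced by an average, and we take $x$ to be uniform on $[m]^n$ throughout.

For $k\le n/(m\ln n)$, the best bounds known to us are
$$c\sqrt{\frac{k}{mn}}\ \le\ \gamma^*(n,m,k)\ \le\ C\sqrt{\frac{k\ln n}{mn}},\tag{1}$$
with absolute constants $c$ and $C$. Our main result closes this gap and identifies the constant. It is proved in Section 3.

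**Theorem 1.** *Let $m=m(n)\ge2$ and $k=k(n)$ satisfy*
$$k\to\infty,\qquad \frac{\ln(n/(mk))}{\ln\ln n}\to\infty.\tag{2}$$
*Then*
$$\gamma^*(n,m,k)=(1+o(1))\,\frac{\sqrt{m-1}}{m}\sqrt{\frac kn\cdot\frac{\ln(n/m)}{\ln(n/(mk))}}.\tag{3}$$
*For each $\epsilon>0$, a fraction $1-\epsilon$ of this bias is attained by a randomized polynomial-time strategy with a bounded number of rounds.*

For example, with two classes and $k=n^\alpha$, $0<\alpha<1$, the bias is asymptotic to $\frac12\sqrt{k/((1-\alpha)n)}$. The factor $\sqrt{\ln n}$ in (1) can thus be removed when $k\le(n/m)^{1-\epsilon}$. When $k=(n/m)^{1-o(1)}$, it is the lower bound in (1) that is off by an unbounded factor.

For a fixed number of classes, the same tools give the order of the bias without condition (2). The proof is in the Appendix.

**Corollary 1.** *Fix $m$. For $1\le k\le n/\ln n$ and $h=(k\ln n)/n$,*
$$\gamma^*(n,m,k)=\Theta\Big(\sqrt{h/\ln(2/h)}\Big).$$

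For larger $k$ the bias is $\Theta(1)$ by monotonicity.

We begin the review of earlier work with the results behind (1). For two classes, attacks with bias of order $\sqrt{k/n}$ and the upper bound by description length go back to Blum and Hardt [2] and Dwork et al. [3]. Russo and Zou [4] expressed such upper bounds through mutual information. Feldman, Frostig, and Hardt [5] proved the upper bound in (1) for all $m$ and gave an attack with bias of order $\sqrt{k/(m^2n)}$. They posed the true rate as an open problem [6]. Acharya and Suresh [7] settled it up to logarithmic factors by proving the lower bound in (1). Theirs is the closest earlier result.

Exact recovery of $x$ from the same queries is coin weighing for $m=2$ and black-peg Mastermind in general. It was studied by Erdős and Rényi [8], Lindström [9], Cantor and Mills [10], and Chvátal [11], and more recently by Bshouty [12], Jiang and Polyanskii [13], Martinsson and Su [14], and Martinsson [15]. Those works concern enough queries to identify all labels. Under (2), the analyst gains only a slight advantage on a typical label.

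Our starting point is Kim's solution [1] of the first-order moving average Gaussian feedback channel. Kim splits the output entropy into innovations and uses the Cauchy–Schwarz inequality to bound each innovation in terms of information gained. Concavity then shows that the average rate $\xi$ obeys a scalar inequality $\xi\le\psi(\xi)$. Step 1 of our proof applies this method with the labels as senders and the answers as fed-back outputs. The way it uses independence of the senders is the dependence balance argument of Hekstra and Willems [16]; see also Sula, Gastpar, and Kramer [17]. The conclusion is that a query yields at most about $\frac12\ln(n/m)$ nats.

It remains to show that most of this information is useless for prediction. Step 2 does so with a version of the Stam–Blachman inequality [18, 19] for adaptive queries. Kagan [20] gave a discrete version for sums of independent variables. Ours must also handle adaptivity and likelihood ratios that vanish, and it is the main new ingredient. The attack in Step 4 refines its estimates by linear feedback, as in Schalkwijk and Kailath [21]. It borrows sequential stopping from Wald [22], pairwise transfer of weights from Srinivasan [23], and the packing of many counts into few queries from [9, 10, 12].

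## 2 Posterior Distributions under Accuracy Queries

We collect here a few properties of the posterior law of a single label. The strategy is deterministic in this section. Write $T_t=(Y_1,\ldots,Y_t)$ and $T=T_k$. For a fixed position $j$, let $P_c$ and $E_c$ denote probability and expectation given $x_j=c$.

First, we recall the squared Hellinger distance $d(P,Q)=\sum(\sqrt P-\sqrt Q)^2$. It does not increase under coarsening, and $d(P,Q)\le D(P\|Q)$. For a distribution $\pi$ on $[m]$, let $K(\pi)$ be its divergence from the uniform distribution. For every event $F$ and label $c$,
$$P(F)\le 2Q(F)+2d(P,Q),\qquad \pi(c)\le\Big(m^{-1/2}+\sqrt{K(\pi)}\Big)^2.\tag{4}$$
If $Q_c$ is the law of an observation $O$ given $x_j=c$, and $\bar Q$ is its unconditional law, then
$$\frac1{m^2}\sum_{c,c'}d(Q_c,Q_{c'})\le\frac2m\sum_c d(Q_c,\bar Q)\le 2I(x_j;O).\tag{5}$$

Second, changing a label amounts to shifting the answers. Take a history $y\in\mathbb Z^t$ and freeze the $t$ queries asked along it. For $S\subseteq[n]\setminus\{j\}$, let $u_S\in\mathbb Z^t$ list the numbers of matches inside $S$. Let $f_S$ be the probability mass function of $u_S$ for uniform $x_S$ and these frozen queries. Put $a_c=(1\{q_{sj}=c\})_{s\le t}$.

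A labelling produces the history $y$ exactly when it gives the answers $y$ to the frozen queries. Suppose we observe $T_t$ and all labels outside $S\cup\{j\}$. The likelihood ratio of $P_{c'}$ to $P_c$ for this observation is then, $P_c$-almost surely,
$$\rho_S^{c\to c'}=\frac{f_S(u_S+a_c-a_{c'})}{f_S(u_S)}.\tag{6}$$
The right side depends only on the queries and on $x_S$, so it is defined whatever the value of $x_j$.

The functions $f_S$ convolve over disjoint sets. Hence, for disjoint $S,S'\subseteq G$, vectors $e,e'\in\mathbb Z^t$, and $f_G(v)>0$,
$$E\left[\frac{f_S(u_S+e)}{f_S(u_S)}\cdot\frac{f_{S'}(u_{S'}+e')}{f_{S'}(u_{S'})}\ \middle|\ u_G=v\right]\le\frac{f_G(v+e+e')}{f_G(v)},\tag{7}$$
where the queries are frozen. Indeed, after multiplication by $f_G(v)$, the left side consists of some of the terms in the convolution for $f_G(v+e+e')$.

Third, the entropy of the transcript is an area. Say that a random set $S\subseteq[n]\setminus\{j\}$ has *density* $p$ if it contains each position independently with probability $p$, independently of $x$. Define
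$$i_j(p)=I\big(x_j;\ S,\,T,\,x_{[n]\setminus(S\cup\{j\})}\big),\qquad H_j=\int_0^1i_j(p)\,dp .$$
Give the positions independent uniform marks in $[0,1]$, and apply the chain rule to $H(T)=I(x;T)$ in decreasing order of the marks. This gives the area identity familiar from coding theory [24]. Moreover, $i_j$ is nonincreasing, because hiding more labels cannot help. Thus
$$H(T)=\sum_{j=1}^nH_j,\qquad i_j(p)\le H_j/p.\tag{8}$$

We will also use Hoeffding's theorem [25] that the Chernoff bounds for a binomial variable hold for a hypergeometric variable with the same sample size and mean.

## 3 Proof of Theorem 1

We first bound the entropy of the transcript. We then show that hiding only a fraction $p$ of the other labels must multiply the useful information about a label by about $1/p$. Integrating over $p$ gives the upper bound in (3). The last step constructs the attack. In Steps 1–3 we fix the private randomness, so the strategy is deterministic.

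*Step 1. The entropy of the answers.*

**Lemma 1.** *The rate $\xi=H(T)/k$ satisfies*
$$\xi\le\ln\Big(2e\Big(\tfrac14+\sqrt{8\xi\,(n/m+k\xi)}\Big)\Big).\tag{9}$$

*Proof.* Let $\pi_{t,j}$ be the posterior law of $x_j$ given $T_t$, and let $\hat Y_t=E(Y_t\mid T_{t-1})$. The query $q_t$ is a function of $T_{t-1}$ and the answer $Y_t$ is a function of $T_t$. Therefore
$$Y_t=\sum_j\pi_{t,j}(q_{tj}),\qquad \hat Y_t=\sum_j\pi_{t-1,j}(q_{tj}).$$
Put $D_t=\sum_jI(x_j;Y_t\mid T_{t-1})$. Factor each difference as $a-b=(\sqrt a-\sqrt b)(\sqrt a+\sqrt b)$ and apply the Cauchy–Schwarz inequality. This gives
$$\big(E|Y_t-\hat Y_t|\big)^2\le E\sum_jd(\pi_{t,j},\pi_{t-1,j})\cdot 2E(Y_t+\hat Y_t)\le 4D_t\,EY_t .$$
Since the labels are independent,
$$\sum_tD_t=\sum_jI(x_j;T)\le I(x;T)=k\xi .$$
The same inequality and (4) give $EY_t\le 2n/m+2k\xi$.

Add to $Y_t$ an independent variable uniform on $(-\frac12,\frac12)$. The conditional differential entropy of the sum is $H(Y_t\mid T_{t-1})$. A density with mean absolute deviation $\delta$ about a given point has entropy at most $\ln(2e\delta)$. Hence
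$$H(Y_t\mid T_{t-1})\le\ln\Big(2e\Big(\tfrac14+\sqrt{8D_t(n/m+k\xi)}\Big)\Big).$$
The right side is concave and increasing in $D_t$. Averaging over $t$ proves (9). ∎

Trivially $\xi\le\ln(n+1)$, and under (2) we have $k\ln(n+1)\le n/m$ for large $n$. Inserting both bounds in the right side of (9) yields
$$H(T)\le k\Big(\tfrac12\ln\frac nm+O(\ln\ln n)\Big)=\Big(\tfrac12+o(1)\Big)\,k\ln\frac nm.\tag{10}$$

*Step 2. A Fisher information inequality for adaptive queries.*

Let $\gamma_j=P(w_j=x_j)-1/m$.

**Lemma 2.** *There are absolute constants $C$ and $\Lambda_0$ such that, for every position $j$, every integer $L\ge1$, and every $\Lambda\ge\max(\Lambda_0,\ln m)$,*
$$\gamma_j\le\Big(1+\frac C\Lambda\Big)\frac{\sqrt{m-1}}m\sqrt{\frac2L\,i_j\Big(\frac1{L+1}\Big)}+C\Lambda^3\sqrt L\,H_j+e^{-\Lambda}.\tag{11}$$

The idea is to split the other positions into groups, any one of which can absorb the shift caused by changing $x_j$. The resulting likelihood ratios are nearly uncorrelated, so averaging $L$ of them divides the variance by $L$. This requires the ratios to be close to one with overwhelming probability. We arrange that by using one more group to stop the strategy early.

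*Proof.* Put $\eta=1/\Lambda$, $r=\lceil\Lambda^3\rceil$, and $p=1/(L+1)$. Assign each position other than $j$, independently and uniformly, to one of $(L+1)r$ *cells*. Arrange the cells in *groups* $G_0,\ldots,G_L$ of $r$ cells each. A cell has density $p/r$ and a group has density $p$. All implied constants below are absolute.

**(a) A cell rarely fails.** Let $S$ be a cell, and abbreviate $\iota=i_j(p/r)$. Let $\Delta(c,c')$ be the sum of two squared Hellinger distances between $P_c$ and $P_{c'}$. The first is for the observation $(S,T,x_{[n]\setminus(S\cup\{j\})})$ and the second is for $(S,T,x_S)$. By (5) and the monotonicity of $i_j$, the average of $\Delta$ over all pairs is at most $4\iota$. Fix a label $c_0$ with $\sum_c\Delta(c_0,c)\le4m\iota$.

Let $F(c,c')$ be the event that $\rho_S^{c\to c'}<1-\eta$ at some time $t\le k$. Stop the first observation at the first such time. By (6) and monotonicity of $d$ under coarsening,
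$$P_c(F(c,c'))\,\big(1-\sqrt{1-\eta}\big)^2\le\Delta(c,c').$$
Thus $P_c(F(c,c'))\le4\Delta(c,c')/\eta^2$.

Say that $S$ *fails* at the first time when $\rho_S^{c_0\to c}<1-\eta$ or $\rho_S^{c\to c_0}<1-\eta$ for some $c$. The events $F(c,c')$ are determined by $(S,T,x_S)$, so (4) transfers their probabilities from one value of $x_j$ to another. In particular,
$$P_{c_0}(F(c,c_0))\le 10\Delta(c_0,c)/\eta^2 .$$
Summing over $c$, the cell fails with $P_{c_0}$-probability at most $56m\iota/\eta^2$. Applying (4) once more and averaging over $x_j$ gives
$$P(S\text{ fails by time }k)\le120\,m\iota/\eta^2.\tag{12}$$

**(b) Stopping the strategy.** Let $\omega$ consist of the partition into cells and the labels in $G_0$. Let $\sigma$ be the largest $t\le k$ such that at most $\eta r$ cells of $G_0$ have failed by time $t$. Put $T'=T_\sigma$.

Whether a cell of $G_0$ fails at time $t$ is determined by $\omega$ and $q_1,\ldots,q_t$. It is therefore known *before* the answer $Y_t$ is received. So, given $\omega$, the stopped strategy is a decision tree and $T'$ is its leaf. By Markov's inequality, (12), and (8),
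$$P(\sigma<k)\le120\,m\iota/\eta^3=O(m\Lambda^6LH_j).\tag{13}$$

For $\ell\ge1$, call $G_\ell$ *bad* if more than $4\eta r$ of its cells have failed by time $\sigma$. Given $x$, the failure times of the $2r$ cells of $G_0$ and $G_\ell$ are exchangeable. Order these cells by failure time, breaking ties at random, and take the first $b=\lceil4\eta r\rceil$.

If $G_\ell$ is bad, all $b$ of them have failed by time $\sigma$, so at most $b/4$ belong to $G_0$. The number that belong to $G_0$ is hypergeometric with mean $b/2$. Consequently
$$P(G_\ell\text{ is bad})\le e^{-b/8}\le e^{-\Lambda^2/2}.\tag{14}$$

**(c) The stopped posteriors are nearly flat.** Let $O_\ell$ consist of $\omega$, $T'$, and the labels outside $G_\ell\cup\{j\}$. Let $\pi^\ell$ be the posterior law of $x_j$ given $O_\ell$. By data processing,
$$EK(\pi^\ell)\le i_j(p).\tag{15}$$

Condition on $O_\ell$ and on $x_j=c$. Then $x_{G_\ell}$ is uniform on a fiber $\{u_{G_\ell}=v\}$, with the queries frozen along $T'$. Let $\beta_c$ be the conditional probability that $G_\ell$ is bad.

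Apply (7) to two distinct cells of $G_\ell$ with $e=a_c-a_{c_0}$ and $e'=a_{c_0}-a_{c'}$, and average over all ordered pairs of cells. If $G_\ell$ is not bad, at most a fraction $8\eta$ of these pairs contain a failed cell. Hence, for every $c'$,
$$\frac{\pi^\ell(c')}{\pi^\ell(c)}\ge(1-\eta)^2(1-8\eta)(1-\beta_c)\ge1-10\eta-\beta_c .$$
Take $c$ to maximize $\pi^\ell$. Then $\beta_c\le m\sum_{c''}\pi^\ell(c'')\beta_{c''}$, and the right side has mean at most $me^{-\Lambda^2/2}$ by (14).

Define the event
$$A_\ell=\{\min\pi^\ell\ge(1-11\eta)\max\pi^\ell\}.$$
Markov's inequality gives $P(A_\ell^c)\le m\Lambda e^{-\Lambda^2/2}$. Since $m\le e^\Lambda$, for $\Lambda_0$ large enough we have
$$P_c(A_\ell^c)\le\epsilon_0:=e^{-3\Lambda}\quad\text{for every label }c.\tag{16}$$

**(d) The likelihood ratios are nearly uncorrelated.** Fix $c$ and $c'$. Let $\rho_\ell=\rho_{G_\ell}^{c\to c'}1_{A_\ell}$, evaluated at the leaf $T'$, and put $\bar\rho=\frac1L\sum_{\ell=1}^L\rho_\ell$. Under $P_c$ we have $\rho_\ell=1_{A_\ell}\pi^\ell(c')/\pi^\ell(c)$. So any function $g$ of $(\omega,T')$ satisfies $E_c(g\rho_\ell)=E_{c'}(g1_{A_\ell})$. In particular $E_c\rho_\ell\ge1-\epsilon_0$, and if $|g|\le1$ then
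$$E_{c'}g-E_cg\le E_c[g(\bar\rho-1)]+\epsilon_0.\tag{17}$$

Let $G=G_1\cup\cdots\cup G_L$. Given $\omega$, a leaf $y$ has $P_c$-probability $f_G(y-u_{G_0}-a_c)$. For $\ell\ne\ell'$, inequality (7) therefore gives
$$E_c(\rho_\ell\rho_{\ell'}\mid\omega)\le\sum_{\text{leaves }y}f_G\big(y-u_{G_0}+a_c-2a_{c'}\big)\le1.\tag{18}$$
To see the last inequality, consider a fictitious oracle that answers a query $q$ by
$$\#\{i\ne j:q_i=x_i\}+2\cdot1\{q_j=c'\}-1\{q_j=c\}.$$
The term indexed by $y$ is the conditional probability that this oracle agrees with every answer along $y$. Two distinct leaves require different answers to a common query, so these events are disjoint.

It follows that $E_c(\rho_\ell-1)(\rho_{\ell'}-1)\le2\epsilon_0$. By symmetry of the groups,
$$E_c(\bar\rho-1)^2\le\frac1LE_c(\rho_1-1)^2+2\epsilon_0 .$$
On $A_1$, every $\pi^1(c)$ equals $(1+O(\eta))/m$. Hence
$$E_c(\rho_1-1)^2\le\epsilon_0+(1+O(\eta))\,m^2E\big[1_{A_1}(\pi^1(c')-\pi^1(c))^2\big].$$
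Also on $A_1$,
$$\sum_{c,c'}(\pi^1(c')-\pi^1(c))^2=2m\sum_c(\pi^1(c)-1/m)^2\le(4+O(\eta))K(\pi^1).$$
Write $\operatorname{avg}$ for the average over all $m^2$ pairs $(c,c')$. Using (15), we obtain
$$\operatorname{avg}E_c(\bar\rho-1)^2\le(4+O(\eta))\frac{i_j(p)}L+3\epsilon_0.\tag{19}$$

**(e) From likelihood ratios to accuracy.** Let $\pi'$ be the posterior law of $x_j$ given $(\omega,T')$. Let $w'$ be a most likely label under $\pi'$, and put $\gamma'=E\max\pi'-1/m$. Since $\pi'$ is a conditional expectation of $\pi^1$, (16) gives $\gamma'=O(\eta/m)$.

For $g_{cc'}=1\{w'=c'\}-1\{w'=c\}$, direct calculation gives
$$\operatorname{avg}(E_{c'}g_{cc'}-E_cg_{cc'})=2\gamma',\qquad \operatorname{avg}E_cg_{cc'}^2=\frac{2(m-1)}{m^2}+\frac{m-2}m\gamma' .$$
By (17), (19), and the Cauchy–Schwarz inequality,
$$\gamma'\le(1+O(\eta))\frac{\sqrt{m-1}}m\sqrt{\frac{2i_j(p)}L}+O(\sqrt{\epsilon_0}).\tag{20}$$

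It remains to account for the early stop. Let $\pi$ be the posterior law of $x_j$ given $(\omega,T)$. By (8), $EK(\pi)=i_j(1-p)\le2H_j$. We have $\pi=\pi'$ on $\{\sigma=k\}$, and $\max\pi'\ge1/m$ always. Thus (4) and (13) give
$$\gamma_j-\gamma'\le E\big[(\max\pi-1/m)1\{\sigma<k\}\big]\le2\sqrt{\frac{2H_jP(\sigma<k)}m}+2H_j=O(\Lambda^3\sqrt L\,H_j).$$
Adding this to (20) proves (11). ∎

*Step 3. Choice of the scale.*

**Lemma 3.** *Suppose $h\to0$ and $\ln(1/(mh))/\ln\ln(1/h)\to\infty$. Then, uniformly over deterministic strategies with $H(T)\le nh$, the bias is at most*
$$(1+o(1))\frac{\sqrt{m-1}}m\sqrt{\frac{2h}{\ln(1/(mh))}}.\tag{21}$$

*Proof.* Put $\Lambda=\ln(1/h)$, which exceeds $\ln m$, and put $L_1=\lfloor1/(mh\Lambda^8)\rfloor$. The hypothesis gives $\ln L_1=(1+o(1))\ln(1/(mh))\to\infty$.

Let $i(p)=\frac1n\sum_ji_j(p)$. By (8) and monotonicity,
$$h\ge\int_0^1i(p)\,dp\ge\sum_{L=1}^{L_1}\frac{i(1/(L+1))}L\cdot\frac L{(L+1)(L+2)}.$$
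The factors $L/((L+1)(L+2))$ sum to at least $\ln L_1-2$. So some $L\le L_1$ satisfies
$$\frac{i(1/(L+1))}L\le\frac h{\ln L_1-2}.$$

Average (11) over $j$ for this $L$, using concavity of the square root. The first term is at most (21). The other two total at most
$$C\Lambda^3\sqrt{L_1}\,h+h=O\big(\Lambda^{-1}\sqrt{h/m}\big).$$
This is negligible, since (21) has order at least $\sqrt{h/(m\Lambda)}$. ∎

By (10) we may take $h=(\frac12+o(1))\frac kn\ln\frac nm$. Then $\ln(1/(mh))=\ln(n/(mk))-O(\ln\ln n)$, and (2) implies the hypotheses of Lemma 3. This proves the upper bound in (3).

*Step 4. An attack that meets the bound.*

A *test* consists of a set $J$ of positions and an ordered pair of distinct labels $(c_j,c_j')$ for each $j\in J$. Its value is
$$\sum_{j\in J}\big(1\{x_j=c_j\}-1\{x_j=c_j'\}\big).$$
The next lemma, proved in the Appendix, evaluates more tests than it uses queries.

**Lemma 4.** *For every $\epsilon>0$ there is $\kappa_0$ with the following property. Let $\kappa\ge\kappa_0$, let $\Gamma\ge3$ be odd, and let*
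$$M\le(1-\epsilon)\,\kappa\Big(1+\frac{\ln\kappa}{2\ln\Gamma}\Big).$$
*Any $M$ tests on disjoint sets can be evaluated in polynomial time from $\kappa$ nonadaptive queries, provided all their values are less than $\Gamma/2$ in absolute value.*

Fix $\epsilon\in(0,1/20)$ and set
$$N=k\,\frac{\ln(n/m)}{\ln(n/(mk))},\qquad m_0=\min(m,\lceil1/\epsilon\rceil),\qquad R=\lceil\epsilon^{-7}\rceil,$$
$$M=\Big\lfloor\frac{(1-2\epsilon)N}R\Big\rfloor,\qquad B=\Big\lfloor\frac{\epsilon n}M\Big\rfloor,\qquad V=\frac{2B}m,\qquad \lambda=\frac{\sqrt V}\epsilon .$$
Define $\theta>0$ by
$$2\theta^2VRMB=(1-8\epsilon)(1-1/m_0)\,n.\tag{22}$$
For large $n$ we have $k\le N\le k\ln n$. By (2), $M\to\infty$, $\ln V=(1+o(1))\ln(n/(mk))$, and $V$ exceeds every fixed power of $\ln n$. From (22), $\theta\lambda\le\epsilon^2$ and $\theta B\to\infty$.

Each position $j$ carries a probability vector $W_j$, initially uniform on the labels $1,\ldots,m_0$. The position is *active* if at least two entries of $W_j$ are at least $\epsilon^2$. The attack has $R$ rounds, each as follows.

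1. If fewer than $MB$ positions are active, halt. Otherwise select the first $MB$ active positions. For each, let $c_j,c_j'$ be the first two labels of weight at least $\epsilon^2$. Put $y_j=1\{x_j=c_j\}-1\{x_j=c_j'\}$.
2. Split the selected positions uniformly at random into $M$ blocks of size $B$, and draw independent uniform signs $s_j$. For each block, evaluate the test $Z=\sum_{j\in\text{block}}s_jy_j$.
3. For each $j$ in the block, put $\delta_j=\theta[s_jZ]_\lambda$, where $[\cdot]_\lambda$ denotes clipping to $[-\lambda,\lambda]$. Add $\delta_j$ to $W_j(c_j)$ and subtract it from $W_j(c_j')$.

Since $|\delta_j|\le\epsilon^2$, each $W_j$ remains a probability vector. At the end, draw $w_j$ from $W_j$. We analyze this process with the test values given exactly, and check that $k$ queries suffice to implement it.

**The blocks are regular.** Call a round *regular* if every block has between $(1-\epsilon)V$ and $(1+\epsilon)V$ positions with $y_j\ne0$.

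Fix the internal randomness. The selected positions and their label pairs are determined by the earlier test values, for which there are at most $(2B+1)^{RM}=e^{O(N\ln n)}$ possibilities. For any fixed selection, the number of nonzero $y_j$ is binomial with mean $MV=\Theta(n/m)$. Since $N\ln n=o(n/m)$, a union bound shows that in every round this number lies within a factor $1\pm\epsilon/3$ of $MV$, except with probability $e^{-\Omega(n/m)}$.

The fresh random split then makes each block count hypergeometric. So all rounds played are regular with probability $1-n^{-\omega(1)}$.

**The tests fit in $k$ queries.** In regular rounds, Hoeffding's inequality gives $|Z|\le\sqrt V\ln n$ for all blocks, except with probability $n^{-\omega(1)}$. Take $\Gamma=2\lceil\sqrt V\ln n\rceil+1$ and $\kappa=\lfloor k/R\rfloor$. Then $2\ln\Gamma=(1+o(1))\ln(n/(mk))$, so Lemma 4 allows $(1-\epsilon-o(1))N/R\ge M$ tests per round. The implementation thus differs from the exact process with probability $n^{-\omega(1)}$. This is negligible against (3), which has order at least $1/n$.

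**The process rarely halts.** Condition on $x$, the earlier rounds, and the current blocks, leaving only the signs random. Then $s_jZ=y_j+\zeta_j$, where $\zeta_j$ is symmetric. In a regular round, both $E\zeta_j^2$ and $EZ^2$ are at most $(1+\epsilon)V$. Hence
$$|E\delta_j|\le\theta|y_j|,\qquad E\delta_j^2\le(1+\epsilon)\theta^2V .$$

Consider the potential
$$\Phi=\frac1n\sum_j\big(\|W_j\|^2-1/m_0\big),$$
which starts at zero and has nonnegative terms. An update changes $\|W_j\|^2$ by $2\delta_j(W_j(c_j)-W_j(c_j'))+2\delta_j^2$. If all rounds played are regular, the conditional mean increments of $\Phi$ therefore sum to at most
$$\frac{RM(1+\epsilon)V(2\theta+2\theta^2B)}n\le(1-6\epsilon)(1-1/m_0),$$
by (22) and $\theta B\to\infty$. Within a round the blocks contribute independently, each by at most $B/n$ in absolute value. So the martingale part of $\Phi$ has variance at most $RM(B/n)^2\le R/M\to0$.

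An inactive position has an entry of at least $1-\epsilon$. If the process halts, at least $(1-\epsilon)n$ positions are inactive, and therefore
$$\Phi\ge(1-\epsilon)(1-2\epsilon-1/m_0)\ge(1-5\epsilon)(1-1/m_0).$$
By Chebyshev's inequality, this has probability $o(1)$.

**The true label gains weight.** Initially $EW_j(x_j)=1/m$. An update changes $W_j(x_j)$ by $y_j\delta_j$. If $y_j\ne0$, then by symmetry of $\zeta_j$ the conditional mean of this change is
$$\frac\theta2E\big([\zeta_j+1]_\lambda-[\zeta_j-1]_\lambda\big)\ge\theta\,P(|\zeta_j|\le\lambda-1).$$
This is always nonnegative. In a regular round it is at least $(1-\epsilon)\theta$, by Chebyshev's inequality.

With probability $1-o(1)$, all $R$ rounds are played and are regular. By (22), the bias is thus at least
$$(1-o(1))(1-\epsilon)^2\,\frac{\theta RMV}n=(1-O(\epsilon))\sqrt{\Big(1-\frac1{m_0}\Big)\frac{RM}{mn}}\ge(1-O(\epsilon))\frac{\sqrt{m-1}}m\sqrt{\frac Nn}.$$
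Since $\epsilon$ is arbitrary, Theorem 1 follows. ∎

## 4 Discussion

The two logarithms in (3) have separate origins. The numerator comes from Step 1, by which an answer carries at most about $\frac12\ln(n/m)$ nats. With the trivial bound $\ln(n+1)$ in its place, the converse would lose a factor of at least $\sqrt2$.

The denominator comes from Steps 2 and 3. A test useful to the analyst ranges over roughly $\sqrt{n/(mk)}$ values. Only its leading digits help to predict labels, but an additive query cannot report those digits without the others. Each such test costs about $\frac12\ln(n/(mk))$ nats, and the ratio of the two logarithms is the number of tests obtained per query. The description length bound in (1) treats all the digits as useful.

Steps 2 and 3 use only the fact that each answer is a sum of functions of individual labels. Lemma 3 therefore holds for arbitrary adaptive additive measurements, with integer coefficients of any size. For two classes, it says that reaching a small bias $\gamma$ by such measurements requires entropy of order $n\gamma^2\ln(1/\gamma)$. An unrestricted description of the labels needs only order $n\gamma^2$.

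Feedback enters the attack through the stopping rule. Take $m=2$, measure the label counts in $N$ equal blocks, and guess the majority in each. This gives bias about $\frac12\sqrt{2N/(\pi n)}$, smaller than (3) by the factor $\sqrt{2/\pi}$, because the posterior advantages of different blocks are unequal. Our attack stops measuring a position when its weight vector nears a vertex of the simplex. This equalizes the advantages, which is what equality in part (e) of Lemma 2 requires.

Some questions remain. Theorem 1 does not cover $k$ within a power of $\ln n$ of $n/m$, or larger $k$. In that range Corollary 1 gives the order for fixed $m$, but not the constant, and for growing $m$ we do not improve on [5, 7]. We have also not determined the best constant for nonadaptive attacks, nor treated an analyst who starts with a classifier better than chance.

## Appendix

**Evaluating many tests with few queries (proof of Lemma 4).**

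Let $Z_1,\ldots,Z_M$ be the test values. A sign vector $s\in\{\pm1\}^M$ defines a query as follows. A position $j$ in test $i$ receives $c_j$ if $s_i=1$ and $c_j'$ otherwise. All other positions receive label 1. The answer is $\frac12(Z_0+\sum_is_iZ_i)$, where $Z_0$ does not depend on $s$.

Put $\epsilon'=\epsilon/6$, $C=\lceil1/\epsilon'\rceil$, and $g=\lfloor\log_2(\epsilon'\kappa/C)\rfloor$. A *run* consists of $2^g$ queries indexed by $u\in\{\pm1\}^g$. A *batch* consists of $C$ runs. Complete batches account for at least $(1-\epsilon')\kappa$ of the queries. Tests not used in a run receive the constant sign $+1$ in that run.

For nonempty $A\subseteq[g]$, let $\chi_A(u)=\prod_{i\in A}u_i$. For any integer $0\le t\le2^{|A|-1}$, choose a $\pm1$ function $s_{A,t}$ of $u_A$ that agrees with $\chi_A$ at exactly $2^{|A|-1}+t$ of the $2^{|A|}$ points. Then
$$\sum_us_{A,t}(u)\chi_A(u)=2^{g-|A|+1}t,$$
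and $s_{A,t}$ is orthogonal to $\chi_{A'}$ unless $A'\subseteq A$.

Suppose each test $i$ in a run is assigned a set $A$ and a coefficient $t_i$, and uses the signs $s_{A,t_i}$. Correlate the answers with $\chi_A$. The result is $2^{g-|A|}\sum t_iZ_i$, summed over the tests assigned to $A$, plus contributions from tests assigned to proper supersets of $A$. Once the latter tests are known, we obtain the sum $\sum t_iZ_i$ exactly.

We use only the sets with $|A|\ge g_0:=\lceil(\frac12-\epsilon')g\rceil$. For large $\kappa$ there are at least $(1-\epsilon')2^g$ of them. Put $Q=2^{g_0-1}$. By Bertrand's postulate there are distinct primes $Q_1,\ldots,Q_C$ in $[Q/2^C,Q]$. Let
$$e=\Big\lfloor\frac{C\ln(Q/2^C)}{\ln\Gamma}\Big\rfloor .$$

In each batch, assign to each such $A$ one private test for each run, and $e$ further tests $Z_1',\ldots,Z_e'$ shared by all $C$ runs. In run $\nu$, give the private test the coefficient $Q_\nu$, and give $Z_i'$ the coefficient $\Gamma^{i-1}\bmod Q_\nu$.

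Decode the sets $A$ in decreasing order of size. For a given $A$, run $\nu$ reveals the integer $X=\sum_i\Gamma^{i-1}Z_i'$ modulo $Q_\nu$. We have $|X|<\Gamma^e/2\le\frac12\prod_\nu Q_\nu$, so the Chinese remainder theorem determines $X$. Its balanced base-$\Gamma$ digits are the $Z_i'$. Subtracting them gives the private tests.

For large $\kappa$ we have $\ln(Q/2^C)\ge(\frac12-2\epsilon')\ln\kappa$. The number of tests evaluated is therefore at least
$$(1-\epsilon')^2\kappa\Big(1+\frac eC\Big)\ge(1-\epsilon')^2(1-4\epsilon')\,\kappa\Big(1+\frac{\ln\kappa}{2\ln\Gamma}\Big),$$
which is at least the number claimed. All steps take polynomial time. ∎

**The order of the bias for a fixed number of classes (proof of Corollary 1).**

Constants may depend on $m$, and $n$ is large. For the upper bound, $H(T)\le k\ln(n+1)\le2nh$. Lemma 3 applies when $h$ is below a constant, and otherwise the bound is trivial.

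For the lower bound, let $A$ be a large constant and put $B=\lceil A\ln(2/h)/h\rceil$. If $k\ge2A$, then $B\le n$. Form $\lfloor n/B\rfloor$ blocks of size $B$. In each, evaluate the test $Z$ that counts label 1 minus label 2, and predict the more frequent of these two labels throughout the block. The expected number of correct predictions in a block is $B/m+E|Z|/2=B/m+\Omega(\sqrt B)$. So the bias is $\Omega(B^{-1/2})$, as required.

To count the queries, take $\Gamma=2B+1$. Then $\Gamma\ge2/h$ and $\ln\Gamma\le(2+2\ln5A)\ln(2/h)$. For $k$ above a constant, Lemma 4 with $\epsilon=\frac12$ evaluates any number of tests up to
$$\frac{k\ln(k\Gamma)}{4\ln\Gamma}\ge\frac{k\ln n}{8\ln\Gamma}\ge\frac nB,$$
where the last inequality holds once $A\ge8(2+2\ln5A)$.

For bounded $k$ the claimed order is $n^{-1/2}$, and one query attains it. Submit the constant prediction 1. Keep it if it scores above $n/m$, and otherwise guess uniformly among the other labels. ∎
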